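# A short proof of the Nualart–Tindel theorem by moving a weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nualart and Tindel gave an explicit formula for a rough path above fractional Brownian motion with any Hurst index $H<1/2$. We give a short, complete proof of their theorem. The analytic part consists of one induction with the Burkholder–Davis–Gundy inequality and one weighted $L^2$ bound on the kernel. The case where $1/H$ is an integer needs no separate treatment. Gaussianity is never used, so the theorem extends to Volterra processes driven by continuous martingales.

## 1. The theorem

Fix $T>0$ and $H\in(0,1/2)$, and put $N=\lfloor 1/H\rfloor$ and $a=\frac12-H$. Let $W$ be a $d$-dimensional Brownian motion. Fractional Brownian motion is the continuous version of $B_t=\int_0^tK_t(u)\,dW_u$, where

$$
K_t(u)=c_H\Big[(u/t)^{a}(t-u)^{-a}+a\,u^{a}\int_u^t v^{-a-1}(v-u)^{-a}\,dv\Big]\mathbf 1_{\{0<u<t\}}. \tag{1}
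$$

**Multiple Stratonovich integrals.** These have the same meaning as in [NT, §2.3 and §4.1]. Take $g_1,\dots,g_n\in L^2[0,T]$ and indices $i_1,\dots,i_n\in\{1,\dots,d\}$, and form the martingales $Y^k=\int_0^\cdot g_k\,dW^{i_k}$. Their iterated Stratonovich integrals are $J_0=1$ and $J_k(r)=\int_0^rJ_{k-1}\circ dY^k$. By the definition of the Stratonovich integral,

$$
J_k(r)=\int_0^rJ_{k-1}\,g_k\,dW^{i_k}+\frac12\int_0^rJ_{k-2}\,g_{k-1}g_k\,d\langle W^{i_{k-1}},W^{i_k}\rangle, \tag{2}
$$

where the last term is absent for $k=1$.

The integral over the simplex $\{u_1<\dots<u_n\}\subset[0,T]^n$ is $J_n(T)$. The integral over $\{u_{\sigma(1)}<\dots<u_{\sigma(n)}\}$ is defined likewise, with the integrators taken in the order $Y^{\sigma(1)},\dots,Y^{\sigma(n)}$. In identities between sets we discard points with two equal coordinates. If $A$ is a union of such simplices, the integral over $A$ is the sum of the integrals over them.

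Letting $i_1,\dots,i_n$ vary gives a random tensor

$$
I_A(g_1,\dots,g_n)\in(\mathbb R^d)^{\otimes n},
$$

which is additive in $A$ and linear in each $g_k$. We write $g^{[k]}$ for the list $g,\dots,g$ of length $k$.

For $1\le j\le n$ let

$$
A_j^n=\{u\in[0,T]^n:\ u_1>\dots>u_j,\ \ u_j<\dots<u_n\}.
$$

For $0\le s\le t\le T$, the Nualart–Tindel formula is

$$
\hat{\mathbf B}^{n,j}_{st}=(-1)^{j-1}I_{A^n_j}\big(K_s^{[j-1]},\,K_t-K_s,\,K_t^{[n-j]}\big),
\qquad
\mathbf B^n_{st}=\sum_{j=1}^n\hat{\mathbf B}^{n,j}_{st}. \tag{3}
$$

All these kernels vanish after time $t$, so one may equally integrate within $[0,t]^n$. We set $\mathbf B^0_{st}=1$.

**Theorem** ([NT, Theorem 1.1]). *For $1\le j\le n\le N$, the variable $\hat{\mathbf B}^{n,j}_{st}$ belongs to $L^2(\Omega)$, and indeed to every $L^p(\Omega)$ with $p<\infty$. The family $(\mathbf B^n)_{n\le N}$ has a version for which the following hold almost surely, simultaneously for all $0\le s\le r\le t\le T$.*

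1. *Regularity: $\mathbf B^1_{st}=B_t-B_s$, and for every $\gamma\in(0,H)$ there is a finite random constant $C_\gamma$ such that $|\mathbf B^n_{st}|\le C_\gamma(t-s)^{n\gamma}$.*
2. *Chen's relation: $\mathbf B^n_{st}=\sum_{k=0}^n\mathbf B^k_{sr}\otimes\mathbf B^{n-k}_{rt}$.*
3. *Shuffle relations: for words $\bar\imath,\bar\jmath$ of lengths $n,m$ with $n+m\le N$,*
$$\mathbf B^n_{st}(\bar\imath)\,\mathbf B^m_{st}(\bar\jmath)=\sum_{\bar k\in\mathrm{Sh}(\bar\imath,\bar\jmath)}\mathbf B^{n+m}_{st}(\bar k),$$
*where shuffles are counted with multiplicity.*

## 2. Previous work and what is new

Coutin and Qian [CQ] constructed the canonical lift of $B$ for $H>1/4$. For every $H$, some lift exists by the Lyons–Victoir extension theorem [LV], which has constructive versions [TZ, BZ]. Unterberger [U1, U2] built explicit lifts by Fourier normal ordering. These existence results do not by themselves give the Theorem, which concerns the specific adapted family (3).

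I know of two earlier arguments for formulas of the type (3).

**The original proof [NT].** The Stratonovich integrals are expanded into Itô integrals, and the resulting contraction patterns are bounded by a six-step recursion. Chen's relation and the shuffle relations are proved by two separate decompositions of the integration domains.

**Xu's argument [X, §2.3 and Theorem 3.1].** This is the simplest earlier argument known to me. It is written there for the moving-average kernel with a cutoff, as part of a construction of stationary lifts. Xu writes the lift as an increment $S_s^{-1}S_t$ of signatures of martingales, which settles the algebra. Related factorizations appear in [U2] and [NT, §5.2]. Xu's moment bound then has four parts:

- (a) the bound $\|J_n\|_{L^p}\le C\prod_k\|g_k\|_{L^2}$, proved by induction [X, Lemma 2.3];
- (b) a finer "minimum-variable estimate" [X, Lemma 2.4], proved by expanding in Gaussian pairings, comparing with a one-dimensional Brownian integral, reversing time, converting to Itô form and approximating the kernels;
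- (c) estimates of the two kernel integrals produced by (b), with a logarithmic case when $nH=1$ [X, Lemma 2.5];
- (d) hypercontractivity, to pass from $L^2$ to $L^p$.

**What is new.** The elementary induction (a) already suffices if one carries a monotone weight through it (Lemma 1). In (3), the small factor $K_t-K_s$ always sits at the earliest time. We may therefore divide every other kernel by $(t-u)^\gamma$, at the price of multiplying this one by $(t-u)^{(n-1)\gamma}$. The other kernels stay bounded in $L^2$, and the weighted norm of $K_t-K_s$ supplies the whole Hölder exponent.

This removes (b) and (d), and reduces (c) to one weighted norm with no critical case. It also removes every use of Gaussianity.

Moving a monotone weight between ordered variables is a familiar device from Hardy-type inequalities. The new point is its use here. The factorization in §4 is the one used by Xu, and the use of Kolmogorov's criterion in §5 is standard. Both are written out in full, and no result of [NT] or [X] is assumed.

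**Tools.** Besides the basic rules of stochastic calculus, we use two textbook results. Here $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

- The Burkholder–Davis–Gundy inequality [LG, Theorem 5.16], followed by Minkowski's inequality, gives for $p\ge2$ and progressive $\phi$
$$\Big\|\int_0^r\phi\,dW^i\Big\|_p\le b_p\Big(\int_0^r\|\phi_u\|_p^2\,du\Big)^{1/2}. \tag{4}$$
- Kolmogorov's criterion [LG, Theorem 2.9]: let $(S_t)_{t\in[0,T]}$ take values in a complete separable metric space $(G,\rho)$, with $\mathbb E\,\rho(S_s,S_t)^p\le C|t-s|^{\gamma p}$ and $\gamma p>1$. Then $S$ has a modification that is Hölder continuous of every order less than $\gamma-1/p$.

Constants $C$ may depend on $H,T,d,p$ and the exponents in use, but never on $s$ or $t$.

## 3. The moment bound

**Lemma 1 (moving a weight).** *Let $p\ge2$ and $0<t\le T$, and let $w:[0,t)\to(0,\infty)$ be nonincreasing. Then, with $c=b_p+1$,*

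$$
\|J_n(t)\|_p\le c^n\,\|w^{n-1}g_1\|_{L^2[0,t]}\prod_{k=2}^n\|g_k/w\|_{L^2[0,t]}.
$$

*Proof.* Put $v_0=1$ and $v_k=w^{k-n}$ for $1\le k\le n$. Each $v_k$ is a nondecreasing function, and $v_n=1$. Let $f_k=|g_k|\,v_{k-1}/v_k$ and $m_k=\|f_k\|_{L^2[0,t]}$. Then $m_1,\dots,m_n$ are the norms in the statement, and we may assume they are finite. We claim that

$$
\|J_k(r)\|_p\le c^k\,m_1\cdots m_k\,v_k(r)\qquad(0\le k\le n,\ \ 0\le r<t).
$$

This is trivial for $k=0$. On $[0,r]$ we have

$$
v_{k-1}|g_k|\le v_k(r)\,f_k,\qquad v_{k-2}|g_{k-1}g_k|\le v_k(r)\,f_{k-1}f_k .
$$

Apply (4) to the first term of (2). Apply the Minkowski and Cauchy–Schwarz inequalities to the second term, when it is present, using $|d\langle W^i,W^j\rangle_u|\le du$. The induction hypothesis gives

$$
\|J_k(r)\|_p\le\big(b_pc^{k-1}+\tfrac12c^{k-2}\big)\,m_1\cdots m_k\,v_k(r),
$$

and the bracket is at most $c^k$. This proves the claim. Take $k=n$ and let $r\uparrow t$, using Fatou's lemma. ∎

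**Lemma 2 (the kernel).** *If $-H<\theta<1-H$ and $0\le s<t\le T$, then*

$$
\big\|(t-\cdot)^\theta(K_t-K_s)\big\|_{L^2[0,t]}\le C\,(t-s)^{H+\theta}.
$$

*Proof.* The substitution $v=uy$ bounds the second term in the bracket of (1) by $a\,u^{-a}\int_1^\infty y^{-a-1}(y-1)^{-a}dy$, and this integral is finite. When (1) is differentiated in $t$, two terms cancel and leave $\partial_tK_t(u)=-c_Ha\,(u/t)^a(t-u)^{-a-1}$. Hence, for $0<u<t$,

$$
|K_t(u)|\le C\big[(t-u)^{-a}+u^{-a}\big],\qquad|\partial_tK_t(u)|\le C\,(t-u)^{-a-1}. \tag{5}
$$

Put $h=t-s$ and split the integral at $s$.

- For $s<u<t$ we have $K_s(u)=0$ and $|K_t(u)|\le C[(t-u)^{-a}+(u-s)^{-a}]$. Substitute $u=t-hy$.
- For $0<u<s$, integrating the derivative bound gives $|K_t(u)-K_s(u)|\le C[(s-u)^{-a}-(t-u)^{-a}]$. Substitute $u=s-hy$.

Since $1-2a=2H$, the squared norm is at most

$$
Ch^{2H+2\theta}\Big[\int_0^1\big(y^{-a}+(1-y)^{-a}\big)^2y^{2\theta}\,dy+\int_0^\infty\big(y^{-a}-(1+y)^{-a}\big)^2(1+y)^{2\theta}\,dy\Big].
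$$

The first integral is finite because $\theta>-H$ and $2a<1$. The second integrand is $O(y^{2H-1})$ at $0$ and $O(y^{2H+2\theta-3})$ at infinity, so it is integrable because $\theta<1-H$. ∎

**Proposition 3.** *For $1\le j\le n\le N$, $0<\gamma<H$ and $p\ge2$,*

$$
\|\hat{\mathbf B}^{n,j}_{st}\|_p\le C\,(t-s)^{n\gamma}. \tag{6}
$$

*Proof.* We may assume $s<t$. On $A^n_j$ the smallest coordinate is $u_j$. So each component of $\hat{\mathbf B}^{n,j}_{st}$ is, up to sign, a sum of at most $n!$ integrals $J_n(t)$ with

$$
g_1=K_t-K_s,\qquad g_2,\dots,g_n\in\{K_s,K_t\}.
$$

Apply Lemma 1 with $w(u)=(t-u)^\gamma$. Since $nH\le1$ and $\gamma<H$, we have $0\le(n-1)\gamma<1-H$. Lemma 2 therefore gives

$$
\|w^{n-1}g_1\|_{L^2[0,t]}\le C(t-s)^{H+(n-1)\gamma}\le C(t-s)^{n\gamma}.
$$

For the other factors, note that $K_0=0$. For $0<\tau\le t$, Lemma 2 applied to the pair $(0,\tau)$ with $\theta=-\gamma$ gives

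$$
\|K_\tau/w\|_{L^2[0,t]}\le\|(\tau-\cdot)^{-\gamma}K_\tau\|_{L^2[0,\tau]}\le C\,T^{H-\gamma}.
$$

Multiplying these bounds proves (6). ∎

In particular, the integrability assertion of the Theorem holds.

## 4. The algebra

The product of two iterated Stratonovich integrals is the sum of the iterated integrals over all shuffles of their two lists of integrators. This classical fact follows by induction on the total length from the product rule $d(JJ')=J'\circ dJ+J\circ dJ'$. The two terms of that rule record which list supplies the last integrator.

The same shuffles index the simplices that make up the Cartesian product of two simplices. Summing over simplices gives

$$
I_A(g_1,\dots,g_k)\otimes I_{A'}(g_{k+1},\dots,g_n)=I_{A\times A'}(g_1,\dots,g_n). \tag{7}
$$

We work in the truncated tensor algebra $\bigoplus_{n=0}^N(\mathbb R^d)^{\otimes n}$, and write $\pi_n$ for the projection onto level $n$. Any $x$ with $\pi_0x=1$ has the inverse $\sum_{k=0}^N(1-x)^k$. Let $G$ be the closed set of those $x$ with $\pi_0x=1$ whose coordinates satisfy the shuffle relations.

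It is classical that $G$ is a group (see [R, Chapters 1 and 3]). Indeed, let $\Delta$ be the algebra morphism determined by $\Delta e=e\otimes1+1\otimes e$ for $e\in\mathbb R^d$. The shuffle relations say that $\Delta x=x\otimes x$ up to total degree $N$, and this condition is preserved by products and inverses.

Let $U_n=\{u_1<\dots<u_n\}$ and $D_n=\{u_1>\dots>u_n\}$, and set

$$
S_t=1+\sum_{n=1}^NI_{U_n}\big(K_t^{[n]}\big),\qquad
\bar S_t=1+\sum_{n=1}^N(-1)^nI_{D_n}\big(K_t^{[n]}\big).
$$

The coordinates of $S_t$ are the iterated integrals of the single $\mathbb R^d$-valued martingale $\int_0^\cdot K_t\,dW$. By the first paragraph of this section, $S_t\in G$ almost surely.

**Lemma 4.** *For $s\le t$ and $1\le n\le N$, almost surely $\mathbf B^n_{st}=\pi_n(S_s^{-1}S_t)$.*

*Proof.* Put $A_0^n=A_{n+1}^n=\emptyset$. For $0\le k\le n$ we have

$$
D_k\times U_{n-k}=A^n_k\sqcup A^n_{k+1}.
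$$

For $0<k<n$ the two pieces correspond to $u_k<u_{k+1}$ and $u_k>u_{k+1}$. For $k=0$ and $k=n$ the identity reads $U_n=A_1^n$ and $D_n=A_n^n$. By (7),

$$
\pi_n(\bar S_sS_t)=\sum_{k=0}^n(-1)^k\big(I_{A^n_k}+I_{A^n_{k+1}}\big)\big(K_s^{[k]},K_t^{[n-k]}\big).
$$

The set $A_j^n$ occurs twice, for $k=j-1$ and for $k=j$. The two terms have opposite signs. Their kernels differ only in position $j$, where they are $K_t$ and $K_s$ respectively. Their sum is therefore $\hat{\mathbf B}^{n,j}_{st}$, and so $\pi_n(\bar S_sS_t)=\mathbf B^n_{st}$.

When $t=s$, (3) vanishes for every $n\ge1$. Hence $\bar S_sS_s=1$, that is, $\bar S_s=S_s^{-1}$. ∎

## 5. Proof of the Theorem

For $x\in G$ let

$$
\nu(x)=\max_{1\le n\le N}\big(n!\,|\pi_nx|\big)^{1/n},
$$

with Euclidean norms on each level. The binomial theorem gives $\nu(xy)\le\nu(x)+\nu(y)$. The formula for the inverse gives $\nu(x^{-1})\le C\nu(x)$. Thus

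$$
\rho(x,y)=\nu(x^{-1}y)+\nu(y^{-1}x)
$$

is a metric on $G$, and $\rho(x,y)\le C\nu(x^{-1}y)$. It induces the Euclidean topology and its closed balls are compact, so $(G,\rho)$ is complete and separable.

By Lemma 4, (6) and Jensen's inequality, for all $\gamma\in(0,H)$ and $p\ge2$,

$$
\mathbb E\,\rho(S_s,S_t)^p\le C\sum_{n=1}^N\mathbb E\,|\mathbf B^n_{st}|^{p/n}\le C(t-s)^{\gamma p}.
$$

Apply Kolmogorov's criterion along sequences $\gamma\uparrow H$ and $p\uparrow\infty$. Any two continuous modifications are indistinguishable. We therefore obtain one $G$-valued modification $\tilde S$ of $S$ that is almost surely $\gamma$-Hölder for $\rho$, for every $\gamma<H$.

By Lemma 4, $\pi_n(\tilde S_s^{-1}\tilde S_t)$ is a version of $\mathbf B^n_{st}$. It has the three required properties at all times simultaneously.

1. Its norm is at most $\rho(\tilde S_s,\tilde S_t)^n\le C_\gamma(t-s)^{n\gamma}$. Its first level is $B_t-B_s$, because $\pi_1\tilde S$ is a continuous modification of $B$.
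2. Chen's relation is the identity $\tilde S_s^{-1}\tilde S_t=(\tilde S_s^{-1}\tilde S_r)(\tilde S_r^{-1}\tilde S_t)$.
3. The shuffle relations hold because $\tilde S_s^{-1}\tilde S_t\in G$. ∎

## 6. Two by-products

Neither of the following is needed for the Theorem.

**Corollary 5 (non-Gaussian drivers).** *Let $M$ be a continuous $\mathbb R^d$-valued local martingale with $d\langle M^i\rangle_u\le L\,du$ for all $i$ and some constant $L>0$. Let $K_t(u)$ be a deterministic measurable kernel that vanishes for $u\ge t$, is $C^1$ in $t$ for $t>u$, and satisfies (5). Then the Theorem holds with $W$ replaced by $M$ and $B$ replaced by a continuous version of $\int_0^tK_t\,dM$.*

*Proof.* By scaling we may take $L=1$. The proof used only that $W$ is a continuous local martingale satisfying (4) and $|d\langle W^i,W^j\rangle_u|\le du$. For $M$, these two bounds follow from the Burkholder–Davis–Gundy and Kunita–Watanabe inequalities. Formula (1) was used only to obtain (5). ∎

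For example, (3) gives an adapted rough path above $\int_0^t(t-u)^{H-1/2}\sigma_u\,dW_u$ for every bounded progressive matrix-valued process $\sigma$.

The earlier arguments go through the sharp moment exponent $nH$. Lemma 1 also gives this, with a different weight.

**Corollary 6 (sharp moments).** *If $nH<1$, then $\|\hat{\mathbf B}^{n,j}_{st}\|_p\le C(t-s)^{nH}$ for all $p\ge2$.*

*Proof.* Let $h=t-s>0$. Choose $\beta>H$ with $(n-1)\beta<1-H$, and repeat the proof of Proposition 3 with $w(u)=(h+t-u)^\beta$. Lemma 2 with $\theta=0$ and with $\theta=(n-1)\beta$ gives

$$
\|w^{n-1}(K_t-K_s)\|_{L^2[0,t]}\le Ch^{H+(n-1)\beta}.
$$

For $0<u<\tau\le t$ put $x=\min(u,\tau-u)$. Then $|K_\tau(u)|\le Cx^{-a}$ by (5), and $w(u)\ge(h+x)^\beta$. Hence

$$
\|K_\tau/w\|_{L^2[0,t]}^2\le C\int_0^\infty x^{2H-1}(h+x)^{-2\beta}\,dx\le Ch^{2H-2\beta}.
$$

The exponents in Lemma 1 add up to $H+(n-1)\beta+(n-1)(H-\beta)=nH$. ∎

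The sharp bound is stated in [NT, Proposition 4.1] for $nH=1$ as well, but Xu [X] identifies a logarithmic obstruction in that case. This does not affect the Theorem, which needs only (6). We proved (6) for all $nH\le1$.
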